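\documentclass[leqno,12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Normal Subgroup Growth of Linear Groups:\\
the $(G_2,F_4,E_8)$-Theorem\\ without Strong Approximation}
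\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For a finitely generated group $\Gamma$, let $t_n(\Gamma)$ count the normal
subgroups of index at most $n$. This sequence never grows faster than
$n^{\log n}$ [L], and non-abelian free groups attain that rate [M]. The range
is narrow, and for an abstract group a polynomial bound on $t_n(\Gamma)$ says
little about its structure. Larsen and Lubotzky [LL] discovered that for a
linear group it says a great deal.

To state their result, let $F$ be an algebraically closed field of
characteristic $p\ge0$ and $\Gamma$ a finitely generated group of matrices over
$F$. Take the identity component of the Zariski closure of $\Gamma$, divide by
its solvable radical, and pass to the adjoint group. The outcome $S(\Gamma)$ is
a product of simple groups $S_i$, and it is trivial exactly when $\Gamma$ is
virtually solvable.

\begin{thma}[{[LL]}]
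If $t_n(\Gamma)$ is polynomially bounded, then $\Gamma$ is virtually solvable or
every factor $S_i$ of $S(\Gamma)$ has type $G_2$, $F_4$ or $E_8$.
\end{thma}

Write $z(S_i)$ for the order of the scheme-theoretic center of the simply
connected cover of $S_i$. This is the index of the root lattice in the weight
lattice, and it equals $1$ for the three types above and for no others. So
Theorem A is contained in the following quantitative statement, the main
theorem of [LL].

\begin{thmb}[{[LL]}]
{\rm(i)} If $z(S_i)>1$ for some $i$, then $t_n(\Gamma)$ grows at least as fast
as $n^{\log n/(\log\log n)^2}$.

{\rm(ii)} If $p$ divides $z(S_i)$ for some $i$, then $t_n(\Gamma)$ has growth
type $n^{\log n}$.
\end{thmb}

The purpose of this paper is to give a simpler proof of Theorem B, in every
characteristic and with no connectedness assumption.

The proof in [LL], the only one we know of, has three stages. The group is
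specialized to a global field, using the work of Liebeck and Seitz on maximal
subgroups. Its local and adelic closures are then determined by Pink's theorem
on compact subgroups [P1] and by his strong approximation theorem [P2], which
rests on [LP]. Finally, normal subgroups are found in the centers of congruence
quotients; in case (ii) this involves Bruhat--Tits group schemes.

We keep from [LL] the plan of specializing and then looking at centers. But we
never determine the congruence quotients, and none of the results just named is
used. What we prove is:

\begin{thmc}
Let $G$ be a simply connected simple group over $F$ with $z(G)>1$. If $p=2$,
assume that $G$ is not of type $C_r$, $r\ge3$. Let $\Gamma\le G(F)$ be finitely
generated and Zariski dense. There are a prime $\ell$ and a constant $c$ such
that, for every large $s$, the group $\Gamma$ has a finite quotient whose center
contains $(\Z/\ell\Z)^s$ and whose order is at most

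{\rm(i)} $s^{cs}$, if $p\nmid z(G)$;

{\rm(ii)} $c^s$, if $p\mid z(G)$.
\end{thmc}

In case (ii) the quotient comes from a bounded power of one large prime. Some
layer of the congruence filtration is big because $\Gamma$ has exponential
growth, and linear algebra puts a fixed proportion of its dimension in the
center. In case (i) the quotient comes from many primes. The powers of a single
element of $\Gamma$ reach the center modulo each of them, and a counting
argument in the style of Jordan shows that these central elements are
independent. The passage from Theorem C to Theorem B is a short argument about
finite groups, which disposes of disconnected Zariski closures once and for all.

Besides textbook algebra and basic facts on Chevalley groups [St], we use three
theorems.
\begin{itemize}
\item \emph{The Tits alternative} [T]. A finitely generated linear group is
virtually solvable or contains a non-abelian free group.
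\item \emph{Chebotarev's theorem} ([Se, Ch.~3], [FJ, Ch.~6]). If $L/K$ is a
finite abelian extension of global fields and $\tau\in\Gal(L/K)$, there is
$c>0$ such that, for all large $x$, at least $cx/\log x$ primes of $K$ of norm
at most $x$ have Frobenius $\tau$.
\item \emph{Lubotzky's bound} [L]. A finitely generated group satisfies
$t_n\le n^{O(\log n)}$. As in [LL], this supplies the upper bound in
Theorem B(ii); it plays no part in the lower bounds.
\end{itemize}

Section 1 contains the counting argument and two preliminary lemmas. It also
defines \emph{ample} groups, whose reductions retain the two consequences of
Zariski density that we need. Cases (ii) and (i) of Theorem C are proved for
ample groups in \S2 and \S3. In \S4 we show that every finitely generated dense
subgroup has an ample quotient, and in \S5 we deduce Theorem B.

\section*{Notations and conventions}

As in [LL], $g$ \emph{grows at least as fast as} $f$ if $g(n)\ge f(n)^c$ for
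some $c>0$ and all large $n$, and two functions have the same \emph{growth type}
if each grows at least as fast as the other. The letter $c$, with or without
subscripts, stands for positive constants that may depend on $\Gamma$. The
condition $p\nmid z$ includes the case $p=0$. The letter $k$ always denotes an
algebraically closed field.

In \S\S1--4, $G$ is the Chevalley group scheme over $\Z$ underlying the group of
Theorem C. It has rank $r$, dimension $d$, split maximal torus $T$, character
lattice $X$, roots $\Phi$, Weyl group $W$ and Lie algebras $\g\supset\ft$. We put
\[
z=[X:\Z\Phi]>1,\qquad e=(2|W|)!\,.
\]
The center of $G(k)$ is finite, is the kernel of $\Ad$, and contains every
proper closed normal subgroup. A subgroup of $G(k)$ is \emph{non-central} if it
is not contained in this center.

Let $\Delta(x)$ be the coefficient of $\xi^r$ in $\det(\xi+1-\Ad x)$. If the
semisimple part of $x$ is conjugate to $t\in T(k)$, then
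$\Delta(x)=\prod_{\alpha\in\Phi}(1-\alpha(t))$. We call $x$ \emph{regular} if
$\Delta(x)\ne0$. A regular element is semisimple and lies in exactly one maximal
torus.

We write $K$ for a global field of characteristic $p$, $\Sigma$ for a finite
non-empty set of places containing the archimedean ones, and $\OO$ for the ring
of $\Sigma$-integers. Ideals $I$ and primes $P$ of $\OO$ are non-zero and proper,
and $|I|=|\OO/I|$. For $\Gamma\le G(\OO)$, the kernel of reduction modulo $I$ is
$\Gamma(I)$. There is a constant $a=a(G)$ with
\[
|\Gamma/\Gamma(I)|\le|I|^a.
\]
The image of a subgroup $\Lambda$ modulo $P$ is written $\Lambda_P$ and is
regarded as a subgroup of $G(k)$, where $k$ is the algebraic closure of $\OO/P$.
For $j\ge1$, a uniformizer $\pi$ at $P$ gives a $\Gamma$-equivariant embedding
$\Gamma(P^j)/\Gamma(P^{j+1})\hookrightarrow\g(\OO/P)$. If it sends $\gamma$ to
$Y$, then $\Ad\gamma\equiv1+\pi^j\ad Y \pmod{P^{j+1}}$.

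\section{Counting from the center, and preliminaries}

A normal subgroup of a subgroup of finite index need not be normal in the whole
group. This is what forces [LL] to carry disconnected groups throughout, and the
same difficulty is the subject of [BS] and is met in [HL]. For central sections
it can be removed by a measuring argument modeled on that of Chermak and
Delgado [CD].

\begin{lem}\label{char}
Let $Q$ be a finite group and $\ell$ a prime. For $M\triangleleft Q$, let
$\nu(M)$ be the dimension of the space of homomorphisms $M\to\F_\ell$ invariant
under conjugation by $Q$. Then $\nu$ attains its maximum at a characteristic
subgroup.
\end{lem}

\begin{proof}
If invariant homomorphisms $f_1$ on $M_1$ and $f_2$ on $M_2$ agree on
$M_1\cap M_2$, then $x_1x_2\mapsto f_1(x_1)+f_2(x_2)$ is a well-defined invariant
homomorphism on $M_1M_2$ extending both. Hence
\[
\nu(M_1)+\nu(M_2)\le\nu(M_1M_2)+\nu(M_1\cap M_2).
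\]
So if $M_1$ and $M_2$ maximize $\nu$, then $M_1M_2$ does too. The product of all
the maximizing subgroups is the one we want.
\end{proof}

\begin{prop}\label{count}
Let $\Gamma_0$ be a normal subgroup of finite index $m$ in a group $\Gamma$.
Suppose that $\Gamma_0$ has a quotient of order at most $n$ whose center contains
$(\Z/\ell\Z)^s$. Then $\Gamma$ has at least $2^{\lfloor s/2m^2\rfloor^2}$ normal
subgroups of index at most $mn^m$.
\end{prop}

\begin{proof}
Let $L$ be the intersection of the $\Gamma$-conjugates of the kernel of the given
quotient map, and put $Q=\Gamma_0/L$. Then $|\Gamma/L|\le mn^m$. The preimage in
$Q$ of the given central subgroup has $\nu\ge s$, so by Lemma \ref{char} some
characteristic subgroup $M$ of $Q$ has $\nu(M)\ge s$. Thus $V=M/[M,Q]M^\ell$ is an
$\F_\ell[\Gamma/\Gamma_0]$-module of dimension at least $s$. Its submodules give
distinct normal subgroups of $\Gamma$ containing $L$.

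We count them much as in [BS]. The module $V$ needs at least $s/m$ generators, so
by Nakayama's lemma its largest semisimple quotient has length at least $s/m$.
There are at most $m$ isomorphism types of simple modules. Hence $V$ maps onto
$U^j\oplus U^j$ with $U$ simple and $j=\lfloor s/2m^2\rfloor$. The graphs of the
$j\times j$ matrices over $\F_\ell$ are $\ell^{j^2}$ distinct submodules of this
quotient.
\end{proof}

The submodules of $\g(k)$ are known completely [H], but the little we need can be
checked directly. Let $\fz\subset\ft(k)$ be the common kernel of the differentials
$d\alpha$ of the roots. It is fixed pointwise by $G(k)$, and $\fz\ne0$ if and only
if the characteristic of $k$ divides $z$.

\begin{lem}\label{lie}
If $k$ has characteristic $2$, assume that $\Phi$ is not $C_r$, $r\ge3$. Let
$U\neq0$ be a $G(k)$-invariant subspace of $\g(k)$ with $U\cap\fz=0$. Then
$U=\g(k)$, and in particular $\fz=0$.
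\end{lem}

\begin{proof}
Let $y_\alpha$ and $h_\alpha=[y_\alpha,y_{-\alpha}]$ be the usual root and coroot
vectors. As $G$ is simply connected, $h_\alpha\ne0$. The subspace $U$ is an ideal
and a sum of weight spaces for $T$. It cannot lie in $\ft(k)$, since
$[Y,y_\alpha]=d\alpha(Y)y_\alpha$ for $Y\in\ft(k)$. So it contains some
$y_\alpha$, and hence $h_\alpha$.

Suppose that $\Phi$ is $B_r$ or $C_r$ and $\alpha$ is short. In characteristic $2$
the type is $B_r$, so all $\langle\beta,\alpha^\vee\rangle$ are even and
$h_\alpha\in\fz$, which is impossible. In other characteristics, choose a long
root $\beta$ with $\langle\beta,\alpha^\vee\rangle=2$; then
$2y_\beta=[h_\alpha,y_\beta]\in U$.

In every type, therefore, $U$ contains $h_\beta$ for one long root $\beta$, and
so for all of them. (If there is only one root length, all roots are long.) The
short coroots generate the coroot lattice, so $U\supset\ft(k)$ and $\fz=0$. Now
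the $d\alpha$ with $\alpha$ simple form a basis of $\ft(k)^*$. By conjugacy under
$W$ no $d\alpha$ vanishes, and so $U$ contains every $y_\alpha$.
\end{proof}

\begin{defn}\label{ample}
A subgroup $H\le G(k)$ is \emph{general} if
\begin{enumerate}
\item[(G1)] the $k$-span of $\Ad H$ contains $\Ad G(k)$;
\item[(G2)] for every non-central normal subgroup $N$ of $H$ there is
$x\in[N,N]$ such that $x^e$ is regular.
\end{enumerate}
A subgroup $\Gamma\le G(\OO)$ is \emph{ample} if it contains a non-abelian free
group and its image under every ring homomorphism $\OO\to k$ is general.
\end{defn}

By (G1), $H$ is non-central and has the same invariant subspaces in $\g(k)$ as
$G(k)$. By (G2), if $N\triangleleft H$ is non-central then so is $[N,N]$. An ample
group remains ample when $K$ and $\Sigma$ are enlarged.

The free subgroup enters through the familiar girth estimate of Margulis [Ma].

\begin{lem}\label{girth}
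If $\Gamma$ is ample, there is $\varepsilon>0$ such that the image of $\Ad\Gamma$
modulo any ideal $I$ has order at least $\frac12|I|^\varepsilon$.
\end{lem}

\begin{proof}
Since $\Ad$ has finite kernel, $\Ad\Gamma$ contains two matrices that generate a
free group of rank two. Suppose that two distinct positive words of length $i\ge1$
in them are congruent modulo $I$. Some entry $y\in I$ of their difference is
non-zero, and $|y|_v\le c_1^i$ for all $v\in\Sigma$. By the product formula,
$|I|\le\prod_{v\in\Sigma}|y|_v\le c_2^i$ for a constant $c_2>1$. Taking the largest
$i\ge0$ with $c_2^i<|I|$, we get $2^i\ge\frac12|I|^\varepsilon$ distinct residues,
where $\varepsilon=\log2/\log c_2$.
\end{proof}

\section{The local case: one prime}

\begin{thm}\label{local}
Let $p\mid z$ and let $\Gamma\le G(\OO)$ be ample. For every large $s$, $\Gamma$ has
a quotient of order at most $c^s$ whose center contains $(\Z/p\Z)^s$.
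\end{thm}

The case to keep in mind is $SL_p(\OO/P^2)$, where the scalar matrices $1+\pi y$
form a central copy of the additive group of $\OO/P$. The next lemma shows that a
layer of the congruence filtration has many central elements as soon as it is
large.

\begin{lem}\label{socle}
Let $k=\overline{\F}_p$ with $p\mid z$, and let $H\le G(k)$ be finite and general.
Every finite $H$-invariant additive subgroup $M$ of $\g(k)$ satisfies
$|M|\le|M\cap\fz|^{D}$, where $D=d^{2d}$.
\end{lem}

\begin{proof}
Let $R$ be the finite ring generated by $\Ad H$ in $\End\g(k)$, and let $J$ be its
radical. Since $J$ is nilpotent and acts on a space of dimension $d$, we have
$J^d=0$.

The subspace $U=\{Y\in\g(k):JY=0\}$ is a module over $k\otimes_{\F_p}R/J$. This
algebra is semisimple because $\F_p$ is perfect. Each simple summand of $U$ is
$G(k)$-invariant by (G1), so it meets $\fz$ by Lemma \ref{lie}, so it lies in
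$\fz$. Thus $U\subset\fz$.

Choose $u_1,\dots,u_{d^2}\in J$ spanning $kJ$. The map
$Y\mapsto(u_1Y,\dots,u_{d^2}Y)$ sends $J^iM$ into $(J^{i+1}M)^{d^2}$, and its kernel
lies in $M\cap\fz$. Therefore
\[
|J^iM|\le|M\cap\fz|\cdot|J^{i+1}M|^{d^2}\qquad(0\le i<d).
\]
Combine these inequalities, using $J^dM=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Fix an integer $b$ with $\varepsilon b\ge a+2$. By Lemma \ref{girth}, for every
prime $P$,
\[
|\Gamma(P)/\Gamma(P^b)|\ge\tfrac12|P|^{\varepsilon b-a}\ge|P|.
\]
So one of the layers $M=\Gamma(P^j)/\Gamma(P^{j+1})$, $1\le j<b$, has order at least
$|P|^{1/b}$. Lemma \ref{socle}, applied to $H=\Gamma_P$, gives
$|M\cap\fz|\ge|P|^{1/bD}$. The elementary abelian $p$-group $M\cap\fz$ is central in
$\Gamma/\Gamma(P^{j+1})$, a group of order at most $|P|^{ab}$.

Write $K$ as an extension of $\F_p(\xi)$ of finite degree $f$, and let $P$ lie above
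an irreducible polynomial of degree $bDs$. For large $s$ this place is not in
$\Sigma$. Since $p^{bDs}\le|P|\le p^{fbDs}$, the theorem follows.
\end{proof}

\section{The global case: many primes}

In this section $p\nmid z$, and $\ell$ is a prime divisor of $z$. Thus $\ell\ne p$.

\begin{thm}\label{global}
Let $\Gamma\le G(\OO)$ be ample. For every large $s$, $\Gamma$ has a quotient of
order at most $s^{cs}$ whose center contains $(\Z/\ell\Z)^s$.
\end{thm}

We need three lemmas. The first takes the place of the quasi-simplicity of
$\Gamma_P$. Its proof counts regular elements in conjugate tori, a device that goes
back to Jordan (see [B]) and is used in [LP].

\begin{lem}\label{jordan}
Let $H\le G(k)$ be finite and general. Every non-central normal subgroup $N$ of $H$
contains $[g^e,h^e]$ for all $g,h\in H$.
\end{lem}

\begin{proof}
By (G2) there is $x\in N$ with $x^e$ regular. After conjugating $H$ we may assume
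$x\in A:=N\cap T(k)$. For each root $\alpha$, the order of $\alpha(x)$ exceeds
$2|W|$, so the kernel of $\alpha$ has index more than $2|W|$ in $A$. There are fewer
than $|W|$ pairs $\pm\alpha$. Hence at least half the elements of $A$ are regular.

Put $B=H\cap T(k)$. The normalizer of $T$ in $H$ has order at most $|W||B|$, so $T$
has at least $|H|/(|W||B|)$ conjugates under $H$. Each contains at least $|A|/2$
regular elements of $N$, and no regular element lies in two of them. Therefore
\[
|N|\ge\frac{|A|}{2}\cdot\frac{|H|}{|W||B|},\qquad\text{that is,}\qquad
|NB|=\frac{|N||B|}{|A|}\ge\frac{|H|}{2|W|}.
\]
A subgroup of index at most $2|W|$ contains all $e$-th powers. Since $NB/N$ is
abelian, we are done.
\end{proof}

The second lemma gives an element that generates a dense subgroup of a maximal
torus. Such elements were found by Prasad and Rapinchuk [PR1, PR2], in positive
characteristic with the help of [P1]. We follow them in imposing a congruence
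condition, but one layer of the filtration at one prime turns out to be enough.

\begin{lem}\label{generic}
Let $\Lambda$ be an infinite normal subgroup of an ample group $\Gamma$. Some
$\gamma\in\Lambda$ is conjugate in $G(\overline K)$ to an element
$t\in T(\overline K)$ such that $\chi(t)\ne1$ for all non-zero $\chi\in X$.
\end{lem}

\begin{proof}
Take a prime $P$ of large norm, with residue characteristic $\rho$. If $p=0$, take it
above a large rational prime $\rho$ that splits completely in $K$. In either case
$\rho\nmid z$. Since $\Lambda\cap\Gamma(P)$ is infinite, there is $j\ge1$ such that
$\Lambda\cap\Gamma(P^j)$ has non-zero image $M$ in $\g(\OO/P)$. This image is a module
over the finite ring $R$ generated by $\Ad\Gamma_P$. By Lemma \ref{lie}, (G1) and
Burnside's theorem, $R$ spans $\End\g(k)$ over $k$. In particular $M$ spans $\g(k)$.

\medskip\noindent
\emph{Claim. Some $Y\in M$ is $G(k)$-conjugate to an injective element of
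$\ft(k)=\Hom(X/\rho X,k)$.}
\medskip

Suppose first that $p>0$. The radical of $R$ spans a nilpotent ideal of
$\End\g(k)$, so it is zero, and the center $E$ of $R$ consists of scalars, so it is a
field. Thus $R$ is central simple over $E$, and $k\otimes_ER\cong\End\g(k)$. Now
$|E|^{d^2}=|R|\ge\frac12|P|^\varepsilon$ by Lemma \ref{girth}, so $|E|\ge p^r$ when
$|P|$ is large.

By (G2), $\Gamma_P$ contains a regular element $h$. Its order is prime to $p$, and its
fixed space $\ft'$ in $\g(k)$ is a conjugate of $\ft(k)$. Averaging over
$\langle h\rangle$ projects $M$ onto $M\cap\ft'$, so this $E$-vector space spans $\ft'$.
The kernels of the non-zero elements of $X/pX$ therefore cut out at most $p^r-1<|E|$
proper $E$-subspaces of $M\cap\ft'$. These cannot cover it, and the claim follows.

Suppose next that $p=0$. Then $\OO/P=\F_\rho$, so $R=\End\g(\F_\rho)$ and
$M=\g(\F_\rho)$. Choose $w\in W$ with $r$ distinct eigenvalues on $X$. In type $D_r$ a
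cyclic permutation of the $r$ coordinates will do; in the other types a Coxeter element
will do, since the exponents are distinct. Let $m$ be the order of $w$ and $f$ its
characteristic polynomial. Then $f$ divides $\xi^m-1$, which is squarefree modulo the
large prime $\rho$. Hence there are maps of $\F_\rho[\xi]$-modules
\[
X/\rho X\;\cong\;\F_\rho[\xi]/(f)\;\hookrightarrow\;\F_\rho[\xi]/(\xi^m-1)
\;\cong\;\F_{\rho^m},
\]
where $\xi$ acts as $w$ on the left and as the Frobenius $\Fr$ on the right. (The last
map comes from a normal basis.) The composite is an injective $Y_0\in\ft(k)$ with
$\Fr Y_0=Y_0\circ w=\Ad(u)Y_0$ for some $u$ normalizing $T$. By Lang's theorem there is
$g\in G(k)$ with $g^{-1}\Fr(g)=u^{-1}$. Then $Y=\Ad(g)Y_0$ is fixed by $\Fr$, so it lies
in $M$. This proves the claim.

\medskip
Choose $\gamma\in\Lambda\cap\Gamma(P^j)$ mapping to $Y$, and let $t\in T(\overline K)$
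be conjugate to its semisimple part. Let $\mathcal V$ be a valuation ring of
$\overline K$ above $P$. As $\Ad\gamma\equiv1+\pi^j\ad Y$, the eigenvalues of
$\Ad\gamma$ lie in the group $1+\pi^j\mathcal V$, and the homomorphism
\[
1+\pi^j\mathcal V\longrightarrow k,\qquad 1+\pi^jy\longmapsto\overline y
\]
sends them to the eigenvalues of $\ad Y$. The latter span an $\F_\rho$-space of
dimension $r$, by the claim and because $\rho\nmid z$.

The group $1+\pi^j\mathcal V$ has no element of order $\rho$. This is clear if $p>0$. If
$p=0$, it holds because $\pi$ has the same valuation as $\rho>2$, while $\zeta-1$ has
smaller valuation for a primitive $\rho$-th root of unity $\zeta$. So the group
generated by the $\alpha(t)$, $\alpha\in\Phi$, has no $\rho$-torsion and maps onto
$\F_\rho^r$, and it must have rank $r$. Thus $\chi\mapsto\chi(t)$ is injective on
$\Z\Phi$, and hence on $X$. In particular $\gamma$ is regular, so it equals its
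semisimple part.
\end{proof}

The third lemma is a standard piece of Kummer theory (compare [R]).

\begin{lem}\label{kummer}
Let $\gamma$ be as in Lemma \ref{generic}. After enlarging $K$ and $\Sigma$, we have
$\ell\in\OO^\times$, and there is a central element $\omega\in G(\OO)$ of order $\ell$
with the following property. For all large $x$, there are at least $cx/\log x$ primes
$P$ with $|P|\le x$ modulo which $\omega$ is a power of $\gamma$.
\end{lem}

\begin{proof}
We may assume that $\ell\in\OO^\times$, that $t\in T(\OO)$ is conjugate to $\gamma$ in
$G(\OO)$, and, since $\ell\mid z$, that $T(\OO)$ contains a central element $\omega$ of
order $\ell$.

The image of $\Gal(K(\mu_{\ell^\infty})/K)$ in $\Z_\ell^\times$ is open. So some element
$\sigma$ of this abelian group acts on $\mu_{\ell^\infty}$ as the $\kappa$-th power for
an integer $\kappa>1$. The map $\chi\mapsto\chi(t)^{\kappa-1}$ embeds $X$ in the
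finitely generated free abelian group $\OO^\times/\text{torsion}$. By the theory of
elementary divisors, there is a power $m\ge\ell$ of $\ell$ such that
\begin{equation}\tag{$*$}
\chi(t)^{\kappa-1}\in(K^\times)^m\quad\Longrightarrow\quad\chi\in\ell X .
\end{equation}

Put $K'=K(\mu_m)$ and choose $\delta\in T(\overline K)$ with $\delta^m=t$. The map
$\tau\mapsto\tau(\delta)/\delta$ embeds $\Gal(K'(\delta)/K')$ in
$T[m]=\Hom(X,\mu_m)$. Suppose that $\chi\in X$ is trivial on the image, so that
$y=\chi(\delta)$ lies in $K'$. An element of $\Gal(K'/K)$ multiplies $y$ by some
$\zeta\in\mu_m$. As it commutes with $\sigma$, it multiplies both $y^\kappa$ and
$\sigma(y)$ by $\zeta^\kappa$. Hence $y^\kappa/\sigma(y)\in K$. The $m$-th power of this
element is $\chi(t)^{\kappa-1}$, so $\chi\in\ell X$ by $(*)$. By duality the image
contains $T[\ell]$. In particular $\tau(\delta)=\omega\delta$ for some $\tau$.

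Replace $K$ by $K'$. If $P$ has Frobenius $\tau$, then $m$ divides $|P|-1$ and
$t^{(|P|-1)/m}=\delta^{|P|-1}\equiv\omega$ modulo $P$. Since $\omega$ is central, the same
congruence holds with $\gamma$ in place of $t$. Now apply Chebotarev's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $\Lambda$ be generated by the commutators $[g^e,h^e]$ with $g,h\in\Gamma$. It is
normal, and it is infinite because $\Gamma$ contains a non-abelian free group. Take
$\gamma\in\Lambda$ from Lemma \ref{generic}, and enlarge $K$ and $\Sigma$ as in Lemma
\ref{kummer}. Let $\mathcal P$ be the set of primes obtained there, less the finitely
many modulo which $\gamma$ is central.

For $P\in\mathcal P$, the group $\Lambda_P$ is non-central and contains the reduction of
$\omega$, which still has order $\ell$. By Lemma \ref{jordan}, $\Lambda_P$ lies in every
non-central normal subgroup of $\Gamma_P$. By (G2), $[\Lambda_P,\Lambda_P]$ is such a
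subgroup, so $\Lambda_P$ is perfect.

Call distinct primes $P,P'\in\mathcal P$ \emph{linked} if
$\Lambda\not\subset\Gamma(P)\Gamma(P')$. This relation is symmetric. If $P'$ is linked to
$P$, then the image of $\Gamma(P)$ in $\Gamma_{P'}$ does not contain $\Lambda_{P'}$, so it
is central. Thus, if $I$ is a product of $u$ distinct primes linked to $P$, the group
$\Ad\Gamma(P)$ is trivial modulo $I$. Lemma \ref{girth} gives
\[
\tfrac12\,2^{\varepsilon u}\le\tfrac12|I|^\varepsilon\le|\Gamma/\Gamma(P)|\le|P|^a .
\]
So $P$ is linked to only $O(\log|P|)$ primes. On the other hand, $\mathcal P$ contains at
least $cs^2/\log s$ primes of norm at most $s^2$. For large $s$ we can therefore choose
among them, one after another, $s$ primes $P_1,\dots,P_s$ of which no two are linked.

Fix $i$ and form an iterated commutator of the subgroups $\Gamma(P_j)$, $j\ne i$. It is
trivial modulo each of these $P_j$. Modulo $P_i$ it contains $\Lambda_{P_i}$, because
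every $\Gamma(P_j)$ does and $\Lambda_{P_i}$ is perfect. It follows that the image of
$\Gamma$ in $\Gamma_{P_1}\times\dots\times\Gamma_{P_s}$ contains
$\Lambda_{P_1}\times\dots\times\Lambda_{P_s}$, and with it the central subgroup
$\langle\omega\rangle^s\cong(\Z/\ell\Z)^s$. The order of this image is at most $s^{2as}$.
\end{proof}

\section{Specializing to an ample group}

\begin{thm}\label{special}
Every finitely generated Zariski dense subgroup $\Gamma$ of $G(F)$ maps onto an ample
subgroup of $G(\OO)$, for some $K$ and $\Sigma$.
\end{thm}

Unlike [LL, Theorem 4.1], this makes no claim about the Zariski closure of the image. We
only have to preserve (G1) and (G2), and they follow from finitely many polynomial
identities.

\begin{lem}\label{spread}
There is a finitely generated ring $A\subset F$ with $\Gamma\le G(A)$ such that
$\phi(\Gamma)$ is general for every ring homomorphism $\phi\colon A\to k$.
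\end{lem}

\begin{proof}
Choose $\gamma_1,\gamma_2,\dots\in\Gamma$ such that the $\Ad\gamma_i$ form a basis of the
span of $\Ad\Gamma$. By density there is an identity
\begin{equation}\label{id1}
\Ad x=\sum_i b_i(x)\Ad\gamma_i,\qquad b_i\in F[G].
\end{equation}

Let $\mathcal N$ be the normal closure of a letter $\xi$ in the free product
$\Gamma*\langle\xi\rangle$. Substituting $x$ for $\xi$, each $w\in[\mathcal N,\mathcal N]$
defines a function $f_w(x)=\Delta(w(x)^e)$ in $F[G]$. Suppose that $x\in G(F)$ is not
central. The Zariski closure of the group generated by its $\Gamma$-conjugates is normal
and non-central, so it is $G$. The commutator subgroup of that group is then dense as
well. As $y\mapsto\Delta(y^e)$ is not identically zero, some $f_w(x)$ is non-zero. Thus
$\Ad x=1$ at every common zero of the $f_w$. By the Nullstellensatz, each matrix entry $f$
of $\Ad x-1$ satisfies an identity
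\begin{equation}\label{id2}
f^{\,j}=\sum_w b_{f,w}\,f_w,\qquad b_{f,w}\in F[G],
\end{equation}
with $j\ge1$ and finitely many terms.

Take $A$ finitely generated and so large that $\Gamma\le G(A)$ and all the $b_i$ and
$b_{f,w}$ lie in $A[G]$. The identities then persist under any $\phi\colon A\to k$, and
\eqref{id1} gives (G1). If $N\triangleleft\phi(\Gamma)$ contains a non-central element $x$,
then \eqref{id2} shows that the specialization of some $f_w$ is non-zero at $x$. The
corresponding value $w(x)$ lies in $[N,N]$, which gives (G2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Some element of $\Ad\Gamma$ has an eigenvalue $\lambda$ which is not a root of unity.
Indeed, only finitely many roots of unity have degree at most $d$ over a finitely generated
field. So otherwise $\tr\Ad$ would take finitely many values on $\Gamma$ and be constant on
$G$, whereas its restriction $r+\sum_{\alpha\in\Phi}\alpha$ to $T$ is not constant. Adjoin
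$\lambda$ to the ring $A$ of Lemma \ref{spread}.

Let $\Omega$ be the algebraic closure of $\Q$ if $p=0$, and of $\F_p(\xi)$ if $p>0$. There
is a homomorphism $\phi\colon A\to\Omega$ such that $\phi(\lambda)$ is not a root of unity.
For if $\lambda$ is algebraic over the prime field, then $p=0$ and any homomorphism will
do. If $\lambda$ is transcendental, then all but finitely many elements of $\Omega$ occur as
$\phi(\lambda)$ [AM, Proposition 5.23].

The group $\phi(\Gamma)$ is infinite and general. It is not virtually solvable: a normal
subgroup of finite index is infinite, hence non-central, and by (G2) so is every term of
its derived series. By the Tits alternative, $\phi(\Gamma)$ contains a non-abelian free
group. Finally, the finitely generated ring $\phi(A)$ lies in some $\OO$, and
$\phi(\Gamma)\le G(\OO)$ is ample by Lemma \ref{spread}.
\end{proof}

\begin{proof}[Proof of Theorem C]
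Pass to an ample quotient by Theorem \ref{special}. Then apply Theorem \ref{global} in case
(i) and Theorem \ref{local} in case (ii).
\end{proof}

\section{Proof of Theorem B}

Let $\Gamma$ be a finitely generated linear group over $F$, and let $S_i$ be a factor of
$S(\Gamma)$ with $z(S_i)>1$. A subgroup of finite index in $\Gamma$ maps onto a Zariski
dense subgroup of $S_i(F)$.

Let $G$ be the simply connected cover of $S_i$, with one exception. If $p=2$ and $S_i$ has
type $C_r$, $r\ge3$, take $G=\mathrm{Spin}_{2r+1}$ and use the isogeny
$\mathrm{SO}_{2r+1}\to\mathrm{Sp}_{2r}$ that exists in characteristic $2$. In all cases $G$
is as in Theorem C, $z(G)=z(S_i)$, and there is an isogeny $G\to S_i$.

The preimage in $G(F)$ of our dense subgroup is dense and finitely generated. By Mal'cev's
theorem it is residually finite, so it has a subgroup of finite index that meets the kernel
of the isogeny trivially. Consequently some normal subgroup $\Gamma_0$ of finite index $m$
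in $\Gamma$ has a homomorphism to $G(F)$ with dense image.

Apply Theorem C to this image, and then Proposition \ref{count}. For all large $s$ we obtain
\[
\log t_n(\Gamma)\ge c_1s^2\quad\text{whenever}\quad
n\ge\begin{cases} m\,s^{cms}&\text{if }p\nmid z(S_i),\\
m\,c^{ms}&\text{if }p\mid z(S_i).\end{cases}
\]
Given a large $n$, we may take $s=\lfloor c_2\log n/\log\log n\rfloor$ in the first case and
$s=\lfloor c_2\log n\rfloor$ in the second, with $c_2$ small enough. So $t_n(\Gamma)$ grows
at least as fast as $n^{\log n/(\log\log n)^2}$ in the first case, and at least as fast as
$n^{\log n}$ in the second. This proves (i), and together with Lubotzky's bound it proves
(ii). Both rates are faster than polynomial, so Theorem A follows as well.
\hfill$\square$

\end{document}
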